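\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A Converse of the Prime Orbit Theorem]
{A Converse of the Prime Orbit Theorem and the Riemann Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every sequence of positive numbers which obeys the prime orbit theorem with a power saving is exactly the sequence of periods of a suspended flow with a H\"older weight, and of an Axiom~A flow of any prescribed finite smoothness. Consequently, the Riemann zeta function is the dynamical zeta function of such a flow if and only if it has no zeros in some half-plane $\Re s>\theta$ with $\theta<1$. Unconditionally, it is the zeta function of a suspended flow whose weight has variations $O(e^{-c\sqrt n})$.
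\end{abstract}

\maketitle

\section{Introduction}

By the Prime Orbit Theorem of Parry and Pollicott~\cite{PP83}, a weakly mixing hyperbolic flow of entropy $D$ has asymptotically $\Li(e^{DT})$ closed orbits of period at most $T$. The error term depends on the flow. Using the estimates of Dolgopyat~\cite{Do}, Pollicott and Sharp~\cite{PS} saved a power of $e^T$ for negatively curved surfaces, and Tsujii~\cite{Ts} found an explicit saving for generic expanding semiflows. For the self-similar flows studied by Lapidus and van Frankenhuysen~\cite{LvF}, no power can be saved.

The paper~\cite{LvF} ends by regarding the numbers $\log p$ as the weights of a flow, and by comparing its error terms with that of the Prime Number Theorem. Behind this comparison lies a well-known question: is there a hyperbolic flow with exactly one closed orbit of period $\log p$ for each prime $p$, and no others? Its dynamical zeta function would be the Riemann zeta function $\zeta(s)$. Flows with these periods are postulated by Berry and Keating~\cite{BK} and by Deninger~\cite{De1}. The systems later constructed by Deninger~\cite{De2} are infinite-dimensional, and have a packet of closed orbits for each prime. More generally, one may ask whether the periods of a hyperbolic flow are subject to any law beyond the Prime Orbit Theorem.

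We show that there is no further law once a power is saved. If $0<\ell_1\leq\ell_2\leq\cdots$ and
\begin{equation}\label{E: power}
\#\{j\colon\ell_j\leq T\}=\Li(e^{DT})+O\bigl(e^{(D-\eta)T}\bigr)
\end{equation}
for some $D,\eta>0$, then the $\ell_j$ are, with their multiplicities and without exception, the periods of a suspended flow with a H\"older weight over the full shift on four letters (Theorem~\ref{T: converse}). For each finite $r$, they are also the periods of a $C^r$ Axiom~A flow on a closed manifold (Corollary~\ref{C: smooth}). A weaker error term gives a weight with a correspondingly weaker modulus of continuity.

It follows that $\zeta(s)$ is the zeta function of an Axiom~A flow if and only if it has a zero free half-plane $\Re s>\theta$ with $\theta<1$. Without any hypothesis, it is the zeta function of a suspended flow whose weight has summable variations (Theorem~\ref{T: Riemann}). We can also prescribe a finite set of complex dimensions in $\Re s>0$ (Theorem~\ref{T: dimensions}). In particular, there are Axiom~A flows whose error term is far below the square root of the main term.

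The closest earlier result concerns discrete time. Boyle and Handelman~\cite{BH} and Kim, Ormes and Roush~\cite{KOR} showed that the evident necessary conditions characterize the nonzero spectra of primitive real and integer matrices, and hence the zeta functions of mixing subshifts of finite type. Windsor~\cite{Wi} prescribed numbers of periodic points for diffeomorphisms, without hyperbolicity. Weights that depend on long repetitions of a word were used by Gallavotti~\cite{Ga} and Pollicott~\cite{Po} to produce singular zeta functions, and by J\'ez\'equel~\cite{Je} to prescribe weighted determinants of a horseshoe map. Pollicott and Weiss~\cite{PW} found large families of H\"older weights with the same periods. We know of no earlier theorem that prescribes all the periods of a hyperbolic flow.

The difficulty is that a regular weight cannot change one period alone, since every orbit that shadows the given one is affected. We correct the periods in order of length, by changing the weight only on words that repeat a period many times. The size of the next correction is the relative error in the Prime Orbit Theorem for the flow built so far. We therefore need a Prime Orbit Theorem that is uniform under all such changes, including large ones. It is proved in Sections~\ref{S: zeta} and~\ref{S: POT}. Near the real axis we use a Mayer expansion, as in statistical mechanics. At high frequency we use a weight that is linear in half of the binary digits, so that the sums over orbits factor.

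\section{Suspended Flows and Their Periods}

Let $\mathcal A=\{0,1\}^2$ and $\Omega=\mathcal A^{\mathbb N}$, with left shift $\sigma$. We write the letters of $a\in\Omega$ as $a_i=(x_i,y_i)$, $i\geq0$. For a finite word $w$, we denote by $|w|$ its length and by $[w]$ the set of sequences that begin with $w$.

A \emph{weight} is a continuous function $\w\colon\Omega\to(0,\infty)$. Its \emph{variations} are
\[
\var_n\w=\sup\{|\w(a)-\w(a')|\colon a_i=a_i'\text{ for }i<n\},
\]
and it is \emph{H\"older} if they decay exponentially. The letters $\p,\q$ denote periodic orbits of $\sigma$, and $\#\p$ is the \emph{length} of $\p$, its number of points. The closed orbits of the flow suspended under $\w$ correspond to the orbits $\p$. Their \emph{periods}, and the \emph{dynamical zeta function}, are
\[
\w(\p)=\sum_{a\in\p}\w(a),\qquad
\zeta_\w(s)=\prod_\p\bigl(1-e^{-s\w(\p)}\bigr)^{-1}.
\]
The zeta function of an Axiom~A flow is the same product over its closed orbits. As in~\cite{LvF}, the \emph{complex dimensions} are the poles of $-\zeta_\w'/\zeta_\w$, and $\psi_\w(x)=\sum_{k\w(\p)\leq\log x}\w(\p)$.

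\subsection{Runs}

A word $w$ has \emph{period} $p$ if $w_i=w_{i+p}$ whenever both letters exist. We will use the theorem of Fine and Wilf~\cite{FW}: a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. Let $R$ be a large integer.

\begin{definition}
A \emph{run} is a word $w$ with a period $p\leq|w|/R$. A position in a finite word is \emph{covered} if it lies in a subword that is a run. For a sequence with $\sigma^ka=a$, we take the positions modulo $k$, and we use only the runs of length at most $2k$.
\end{definition}

\begin{lemma}\label{L: count}
Let $\delta>0$, and let $R$ be large enough in terms of $\delta$. Over an alphabet of $q\leq4$ letters, at most $q^{k-m}e^{\delta k}$ words of length $k$ have exactly $m$ covered positions. The same holds for the sequences with $\sigma^ka=a$.
\end{lemma}

\begin{proof}
Choose a minimal family of runs that covers the $m$ positions. Either it consists of one run, or all its members are shorter than $k$ and no position lies in three of them. So the lengths add up to at most $2k$. Hence the periods add up to at most $2k/R$, and there are at most $2k/R$ runs.

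There are at most $\sum_{n\leq2k/R}\binom{2k}{n}\leq(eR)^{2k/R}$ choices for the starting points, and at most as many for the lengths. There are at most $2^{2k/R}$ choices for the periods, and $4^{2k/R}$ for the letters in the first period of each run. These data determine all covered letters. The total is at most $q^{k-m}(8e^2R^2)^{2k/R}$.
\end{proof}

\subsection{Admissible Weights}

Let $0<c_0\leq1/2$, $C_0\geq2$ and $0<\gamma\leq\eps\leq c_0/8$. Put $Y(a)=\sum_{j\geq0}2^{-j}y_j$.

\begin{definition}\label{D: admissible}
A weight is \emph{admissible} if
\begin{equation}\label{E: admissible}
\w(a)=\log4+b+\gamma x_0Y(a)+\sum_wd_w\one_{[w]}(a),
\end{equation}
where $|b|\leq\eps$, the real numbers $d_w$ vanish except on finitely many runs, and for some length $L_*$,
\[
c_0\leq\log4+d_w\leq C_0\quad\text{if }|w|=L_*,\qquad
\sum_{L\neq L_*}\max_{|w|=L}|d_w|\leq\eps.
\]
\end{definition}

Such a weight takes its values in $[c_0/2,2C_0]$. It remains admissible when some of the $d_w$ are replaced by zero.

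\begin{definition}
If $\sigma^ka=a$, let $E_k(a)$ be the sum $\sum_{i<k}\w(\sigma^ia)$, computed after deleting from~\eqref{E: admissible} the terms with $|w|>2k$. The \emph{free period} of an orbit $\p$ is $E(\p)=E_{\#\p}(a)$, where $a\in\p$.
\end{definition}

The free period ignores the runs formed by repeating $\p$ itself. These are the runs that we will later use to correct the period of $\p$.

\section{The Zeta Function of an Admissible Flow}\label{S: zeta}

In this section we estimate
\[
Z_k(s)=\sum_{\sigma^ka=a}e^{-sE_k(a)}.
\]
Given $c_0$ and $C_0$, we put $\delta=c_0/1000$ and assume that $R$ satisfies Lemma~\ref{L: count}. We will choose a small radius $\varrho$, then $\eps$ and $R$. \emph{No constant in this section or the next depends on $b$, on $L_*$, or on the coefficients~$d_w$.}

\subsection{Reduction to a Self-Similar Form}

For $L\geq1$, let $\w_{[L]}$ be obtained from~\eqref{E: admissible} by keeping only the digits $y_j$ with $j<L$ in $Y$, and the runs with $|w|\leq L$. Put
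\[
\Delta_1=e^{-s\w_{[1]}},\qquad
\Delta_L=e^{-s\w_{[L]}}-e^{-s\w_{[L-1]}}\quad(L\geq2).
\]
Then $\Delta_L(a)$ depends only on $a_0\dots a_{L-1}$, and $\sum_L\Delta_L=e^{-s\w}$. Let $\lambda_L(a)=1$ if $d_{a_0\dots a_{L-1}}\neq0$, and $\lambda_L(a)=e^{c_0(L-1)}$ otherwise.

\begin{lemma}\label{L: local}
If $\varrho$ and $\eps$ are small enough in terms of $c_0$ and $C_0$, then for $|s-1|\leq\varrho$,
\[
\sum_{L\geq1}\lambda_L(a)|\Delta_L(a)|\leq e^{\delta-c_0}.
\]
The sum is at most $e^\delta/4$ if $d_w=0$ for every initial word $w$ of $a$.
\end{lemma}

\begin{proof}
We have $|\Delta_1|=1/4+O(\eps+\varrho)$. If $L\geq2$ and $d_{a_0\dots a_{L-1}}=0$, then $\Delta_L=O(\eps2^{-L})$. These terms contribute $O(\eps)$, because $e^{c_0}<2$. This proves the second assertion.

The remaining terms with $L\neq L_*$ also contribute $O(\eps)$. Finally, if $d$ is the coefficient of the initial word of length $L_*\geq2$, then
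\[
|\Delta_1|+|\Delta_{L_*}|=\tfrac14+\bigl|e^{-(\log4+d)}-\tfrac14\bigr|+O(\eps+\varrho).
\]
The main term is at most $\max\{e^{-c_0},1/2\}=e^{-c_0}$.
\end{proof}

We expand each of the $k$ factors of $e^{-sE_k(a)}$ as a sum of the $\Delta_L$. A term of the expansion is a choice of a length $L_i$ at every position $i$. We call the pair $(i,i+1)$ a \emph{bond}, and say that $L_i$ \emph{spans} the $L_i-1$ bonds between $i$ and $i+L_i-1$. Let $W_k(s)$ be the part of $Z_k(s)$ in which all $k$ bonds of the cycle are spanned.

In the other terms, the bonds that are not spanned cut the cycle into blocks, and the sum factors over the blocks. A block of length $j$ contributes
\[
K_j(s)=\sum_{a\in\mathcal A^j}\ \sum_{(L_i)}\ \prod_{i=0}^{j-1}\Delta_{L_i}(a_i\dots a_{i+L_i-1}),
\]
where $1\leq L_i\leq j-i$ and all $j-1$ inner bonds are spanned. Since $j\leq k$, the deletion of the runs longer than $2k$ does not affect $K_j$. Marking one of the $n$ cuts, we find
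\[
Z_k-W_k=\sum_{n\geq1}\frac kn\sum_{j_1+\dots+j_n=k}K_{j_1}\cdots K_{j_n}.
\]
Equivalently, as power series in $z$,
\begin{equation}\label{E: cluster}
\sum_{k\geq1}\frac{z^k}{k}\bigl(Z_k(s)-W_k(s)\bigr)=-\log\Bigl(1-\sum_{j\geq1}K_j(s)z^j\Bigr).
\end{equation}
Thus $K(s)=\sum_jK_j(s)$ takes the place of the sum $\sum_jr_j^s$ in the zeta function $(1-\sum_jr_j^s)^{-1}$ of a self-similar flow.

\begin{lemma}\label{L: cluster}
For $|s-1|\leq\varrho$, both $|K_k(s)|$ and $|W_k(s)|$ are at most $Ce^{-c_0k/2}$, where $C$ depends only on $c_0$.
\end{lemma}

\begin{proof}
Fix a word or a periodic sequence $a$ with $m$ covered positions. The lengths $L_i$ that determine runs with a nonzero coefficient span at most $m$ different bonds. The other lengths must therefore span at least $k-1-m$ bonds, so that $\prod_i\lambda_{L_i}\geq e^{c_0(k-1-m)}$. By Lemma~\ref{L: local}, applied at each position with the runs that are not in use deleted, the contribution of $a$ is at most
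\[
e^{-c_0(k-1-m)}\,(e^\delta/4)^{k-m}\,e^{(\delta-c_0)m}.
\]
We sum over $a$ and $m$ by Lemma~\ref{L: count}, and obtain $e^{c_0}(k+1)e^{(2\delta-c_0)k}$.
\end{proof}

\begin{lemma}\label{L: rare}
Let $\mathcal S$ be a set of $O(4^ke^{-k/100})$ sequences with $\sigma^ka=a$. Then for real $u$ with $|u-1|\leq\varrho$,
\[
\sum_{a\in\mathcal S}e^{-uE_k(a)}=O(e^{-\delta k}).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L: local}, a sequence with $m$ covered positions contributes at most $4^{m-k}e^{-c_0m}e^{\delta k}$. By Lemma~\ref{L: count}, all sequences with $m\geq k/200$ together contribute at most
\[
(k+1)e^{2\delta k-c_0k/200}=(k+1)e^{-3\delta k}.
\]
The other members of $\mathcal S$ contribute $O(e^{-k/100}4^{k/200}e^{\delta k})$. This is $O(e^{-\delta k})$, since $\delta\leq1/2000$.
\end{proof}

We now fix $\varrho\leq1/10$ as in Lemma~\ref{L: local}, and put $\nu=\min\{\varrho,c_0\}/100$. For $\eps$ small enough and all large $R$, we have
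\begin{equation}\label{E: small}
e^{c_0/4}\,|K_1(s)-4^{1-s}|+\sum_{j\geq2}e^{c_0j/4}|K_j(s)|\leq\nu\qquad(|s-1|\leq\varrho).
\end{equation}
Indeed, by Lemma~\ref{L: cluster} there is a $j_0$, independent of $\eps$ and $R$, such that the terms with $j\geq j_0$ add up to at most $\nu/2$. If $R\geq j_0$, the remaining terms involve no runs, and each of them is $O(\eps)$. We fix such $\eps$ and $R$. For later use, we also require
\begin{equation}\label{E: A}
R\geq2A,\qquad\text{where }A=8C_0/c_0.
\end{equation}

\begin{definition}
An admissible weight is \emph{normalized} if $K(1)=1$.
\end{definition}

Adding a constant $t$ to the weight multiplies $K_j(1)$ by $e^{-jt}$. By~\eqref{E: small},
\begin{equation}\label{E: tuning}
\frac{d}{dt}\sum_{j\geq1}K_j(1)e^{-jt}\leq-e^{-t}+\frac{8\nu}{c_0}\leq-\frac12\qquad(|t|\leq c_0/8).
\end{equation}

\begin{lemma}\label{L: pole}
For a normalized weight, $Z_k(1)=O(1)$, and the function $K'(s)/(1-K(s))+1/(s-1)$ is holomorphic and $O(1)$ for $|s-1|\leq0.9\varrho$.
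\end{lemma}

\begin{proof}
By~\eqref{E: small}, the function $(1-\sum_jK_j(1)z^j)/(1-z)$ differs from $1$ by at most $1/2$ on $|z|=e^{c_0/4}$. It is holomorphic inside this circle, because $K(1)=1$. So it has a bounded logarithm there. By~\eqref{E: cluster}, Cauchy's estimate and Lemma~\ref{L: cluster}, $Z_k(1)=1+O(ke^{-c_0k/4})$.

In the same way, $(1-K(s))/(1-4^{1-s})$ has a bounded logarithm for $|s-1|\leq\varrho$. Its logarithmic derivative gives the second assertion.
\end{proof}

Since $c_0k/2\leq E_k\leq2C_0k$, it follows that
\begin{equation}\label{E: real}
Z_k(u)=\begin{cases}O\bigl(e^{-(u-1)c_0k/2}\bigr)&\text{if }u\geq1,\\ O\bigl(e^{2C_0(1-u)k}\bigr)&\text{if }u\leq1.\end{cases}
\end{equation}

\subsection{Cancellation Away from the Real Axis}

From now on, the constants may also depend on $\gamma$.

\begin{lemma}\label{L: cancel}
There are $c>0$ and $0<\eta\leq\varrho/4$ with the following property. If the weight is normalized, $s=u+iv$, $1-2\eta\leq u\leq1+\varrho$ and $|v|\geq\varrho/4$, then
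\[
Z_k(s)=O(e^{-ck})\qquad\text{for }k\geq2\log_2(1+|v|)+4.
\]
\end{lemma}

\begin{proof}
We write a sequence with $\sigma^ka=a$ as a pair $(x,y)$ of periodic binary sequences, and put $Y_i=Y(\sigma^ia)$. Let $B(y)$ be the set of covered positions of $y$. Every run of $a$ is also a run of $y$. Hence, for fixed $y$, the terms of $E_k$ that come from runs depend only on the $x_i$ with $i\in B(y)$. Each other $x_i$ enters $E_k$ only through $\gamma x_iY_i$. Summing over these digits first, we obtain
\begin{equation}\label{E: product}
\Bigl|\sum_xe^{-sE_k(x,y)}\Bigr|\leq\sum_xe^{-uE_k(x,y)}\prod_{i\notin B(y)}\frac{|1+e^{-s\gamma Y_i}|}{1+e^{-u\gamma Y_i}}.
\end{equation}

Let $\beta=\gamma v/2\pi$, let $n\geq0$ be the least integer with $|\beta|2^{-n}\leq1/2$, and put $g=|\beta|2^{-n}$. Then $g\geq\gamma\varrho/8\pi$ and $k\geq2n+4$. Call a position $i$ \emph{good} if $\|\beta Y_i\|\geq g/4$, where $\|\cdot\|$ is the distance to the nearest integer. At a good position, the factor in~\eqref{E: product} is at most $e^{-c'}$, for a constant $c'>0$.

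Choose the $k$ digits of $y$ independently and uniformly. Consider the positions $i=0,3,6,\dots$ with $i+n+2<k$. There are at least $k/6$ of them. Put $Y_i^*=\sum_{j\leq n+2}2^{-j}y_{i+j}$, so that $|\beta(Y_i-Y_i^*)|\leq g/4$. Changing $y_{i+n}$ changes $\beta Y_i^*$ by $\pm g$. So for at least one value of this digit, $\|\beta Y_i^*\|\geq g/2$, and then $i$ is good. The digit $y_{i+n}$ does not occur in $Y_0^*,Y_3^*,\dots,Y_{i-3}^*$. Hence the event $\|\beta Y_i^*\|\geq g/2$ has probability at least $1/2$, given the outcomes of the earlier ones. By the Azuma--Hoeffding inequality, there are at least $k/24$ good positions, except with probability at most $e^{-k/48}$.

By Lemma~\ref{L: count}, the probability that $\#B(y)\geq k/48$ is at most $(k+1)2^{-k/48}e^{\delta k}$. Thus, apart from a set of $y$ of probability $O(e^{-k/100})$, there are at least $k/48$ good positions outside $B(y)$. We apply Lemma~\ref{L: rare} to the exceptional $y$ and~\eqref{E: product} to the others:
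\[
|Z_k(s)|\leq e^{-c'k/48}Z_k(u)+O(e^{-\delta k}).
\]
The lemma follows from~\eqref{E: real} when $\eta$ is small.
\end{proof}

\section{The Prime Orbit Theorem for Admissible Flows}\label{S: POT}

\begin{theorem}[Uniform Prime Orbit Theorem]\label{T: POT}
There are constants $C,\kappa>0$ such that for every normalized admissible weight and all $T\geq1$,
\[
\bigl|\#\{\p\colon E(\p)\leq T\}-\Li(e^T)\bigr|\leq Ce^{(1-\kappa)T}.
\]
\end{theorem}

\begin{proof}
Let $\Phi(s)=\sum_\p e^{-sE(\p)}$. By~\eqref{E: real}, it converges for $\Re s>1$. Only $O(2^k)$ of the sequences with $\sigma^ka=a$ have an orbit of length less than $k$. So by Lemma~\ref{L: rare}, $\Phi(s)-\sum_kZ_k(s)/k$ extends to a bounded holomorphic function for $|\Re s-1|<\varrho$.

We claim that $-\Phi'(s)-1/(s-1)$ extends holomorphically to $\Re s\geq1-\eta$, where it is $O((1+|s|)^4)$. For $\Re s\geq1+\varrho/2$, this follows from~\eqref{E: real}.

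Near $s=1+\varrho/2$ we have $\sum_j|K_j(s)|<1$, so we may put $z=1$ in~\eqref{E: cluster}. By Lemmas~\ref{L: cluster} and~\ref{L: pole}, the derivative of the resulting identity proves the claim for $|s-1|\leq0.9\varrho$.

In the region of Lemma~\ref{L: cancel}, we use that lemma for large $k$ and $|Z_k(s)|\leq4^k$ for the remaining $k$. Then $\sum_kZ_k(s)/k$ converges locally uniformly and is $O((1+|v|)^4)$. Cauchy's estimate completes the proof of the claim.

The rest is the classical argument (see~\cite{In,PS}). Let $\vartheta(x)=\sum_{E(\p)\leq\log x}E(\p)$, and let $\vartheta_6$ be its sixfold integral from $0$. Moving the line of integration to $\Re s=1-\eta$, we find for $x\geq1$
\[
\vartheta_6(x)=\frac1{2\pi i}\int_{\Re s=2}\frac{-\Phi'(s)\,x^{s+6}}{s(s+1)\cdots(s+6)}\,ds=\frac{x^7}{7!}+O(x^{7-\eta}).
\]
Since $\vartheta$ is nondecreasing, $h^6\vartheta(x)$ lies between the sixth backward and the sixth forward difference of $\vartheta_6$ with step $h$. With $h=x^{1-\eta/7}$, this gives $\vartheta(x)=x+O(x^{1-\eta/7})$. Partial summation gives the theorem.
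\end{proof}

\section{The Converse of the Prime Orbit Theorem}

\begin{theorem}\label{T: converse}
Let $D>0$, and let $\varphi\colon(0,\infty)\to(0,\infty)$ be nonincreasing, with $\int_1^\infty\varphi(t)\,dt/t<\infty$. Let $0<\ell_1\leq\ell_2\leq\cdots$ satisfy
\begin{equation}\label{E: target}
\#\{j\colon\ell_j\leq T\}=\Li(e^{DT})\bigl(1+O(\varphi(T))\bigr),\qquad\text{as }T\to\infty.
\end{equation}
Then there are a weight $\w$ on $\Omega$ and a bijection $\p\mapsto j(\p)$ from the periodic orbits to the positive integers such that $\w(\p)=\ell_{j(\p)}$ for every $\p$, and
\begin{equation}\label{E: modulus}
\var_n\w=O\Bigl(e^{-cn}+\int_{cn}^\infty\varphi(t)\,\frac{dt}{t}\Bigr)
\end{equation}
for some $c>0$. In particular, $\w$ is H\"older if~\eqref{E: power} holds.
\end{theorem}

\begin{proof}
After multiplying the $\ell_j$ by $D$, we may assume that $D=1$.

\medskip\noindent\emph{Step 1: the constants.}
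By~\eqref{E: target}, $\ell_j\asymp\log(j+1)$. Suppose that the orbits are listed by increasing period, for any weight with values in $[1,2]$. An orbit of length $k$ comes after all orbits of length less than $k/2$, and before all those of length greater than $2k$. So its place $j$ in the list satisfies $\log(j+1)\asymp k$, with absolute constants. We can therefore choose $c_0$ and $C_0$, depending only on the sequence $(\ell_j)$, such that in every such list
\begin{equation}\label{E: ratio}
2c_0\leq\ell_j/k\leq C_0/2.
\end{equation}
Let $\eps$, $R$ and $A$ be as in Section~\ref{S: zeta}. For the weight $\log4+\gamma x_0Y$, Lemma~\ref{L: cluster} and dominated convergence show that $K(1)\to1$ as $\gamma\to0$. By~\eqref{E: tuning}, we can fix $\gamma\in(0,\eps]$ and $|b_0|\leq\eps/2$ such that
\[
\w_0=\log4+b_0+\gamma x_0Y
\]
is normalized. Its values lie in $[1,2]$.

Let $m_0$ be a large integer. The constants below do not depend on $m_0$, and $c>0$ may decrease from line to line.

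\medskip\noindent\emph{Step 2: the form of the corrections.}
For $\#\p\leq m$, let $U_{m,\p}$ be the set of sequences that agree with some point of $\p$ in the first $Rm$ letters. It is a union of sets $[w]$, where $w$ is a run. By the theorem of Fine and Wilf, the sets $U_{m,\p}$ are disjoint for fixed $m$.

We put $\w_m=\w_0$ and $t_m=0$ for $m<m_0$. For $m\geq m_0$, we will construct normalized admissible weights
\begin{equation}\label{E: stage}
\w_m=\w_{m-1}+t_m+\sum_{\#\p\leq m}(e_{m,\p}-t_m)\one_{U_{m,\p}},\qquad|t_m|\leq e^{-m},
\end{equation}
with $L_*=Rm_0$ and
\begin{equation}\label{E: correction}
e_{m,\p}=\frac{\ell_{j(\p)}-\w_{m-1}(\p)}{\#\p}.
\end{equation}
By disjointness, $\w_m(\p)=\ell_{j(\p)}$ for $\#\p\leq m$, whatever the value of $t_m$. In particular, $e_{m,\p}=0$ if $m>m_0$ and $\#\p<m$.

\medskip\noindent\emph{Step 3: the bijection.}
Write $E^n$ for the free period with respect to $\w_n$. For an orbit $\q$, put
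\[
n(\q)=\lceil\#\q/A\rceil,\qquad\tau(\q)=E^{n(\q)}(\q).
\]
We list all orbits by increasing $\tau$, breaking ties by a fixed enumeration, and let $j(\p)$ be the place of $\p$ in this list.

This definition is not circular. However the construction continues, $c_0\#\q/2\leq\tau(\q)\leq2C_0\#\q$. So if $\#\p\leq m$, then only orbits with $\#\q\leq Am/2$ can precede $\p$. For these, $n(\q)\leq\lceil m/2\rceil<m$. Hence $j(\p)$ is determined by $\w_0,\dots,\w_{m-1}$. Since every orbit has finitely many predecessors, $j$ is a bijection once the construction is complete.

\medskip\noindent\emph{Step 4: the size of the corrections.}
For $m=m_0$, the places $j(\p)$ are those in the list for $\w_0$. For $|t|\leq\eps$, the number $\log4+e_{m_0,\p}-t$ differs from $\ell_{j(\p)}/\#\p$ by at most $4\eps$. By~\eqref{E: ratio}, it lies in $[c_0,C_0]$.

Now let $m>m_0$, suppose that $\w_0,\dots,\w_{m-1}$ have been constructed, and let $\#\p=m$. We claim that
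\begin{equation}\label{E: displacement}
\ell_{j(\p)}-\w_{m-1}(\p)=O\bigl(\varphi(cm)+e^{-cm}\bigr).
\end{equation}
All runs in $\w_{m-1}$ have a period less than $m$. If one of them, of length greater than $2m$, occurred along $\p$, then $\#\p<m$ by the theorem of Fine and Wilf. Therefore $\w_{m-1}(\p)=E^{m-1}(\p)$.

Next, let $\#\q\leq Am/2$. By~\eqref{E: A}, the runs added at a stage $n>n(\q)$ have length $Rn>2\#\q$. Such a stage changes the free period of $\q$ only by $t_n\#\q$. Hence
\begin{equation}\label{E: drift}
|E^{m-1}(\q)-\tau(\q)|\leq\#\q\sum_{n>\#\q/A}e^{-n}=O(e^{-c\#\q}).
\end{equation}

Put $T=\tau(\p)$, so that $c_0m/2\leq T\leq2C_0m$. If $\#\q<T/2C_0$, then both $\tau(\q)$ and $E^{m-1}(\q)$ are less than $T$. If $\#\q>Am/2$, then both exceed $T$. For all other $\q$ they differ by less than some $h=O(e^{-cm})$, by~\eqref{E: drift}. It follows that
\[
\#\{\q\colon E^{m-1}(\q)\leq T-h\}\leq j(\p)\leq\#\{\q\colon E^{m-1}(\q)\leq T+h\}.
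\]
Theorem~\ref{T: POT}, applied to $\w_{m-1}$, now gives
\[
j(\p)=\Li(e^T)\bigl(1+O(e^{-cm})\bigr).
\]
On the other hand, applying~\eqref{E: target} at $\ell=\ell_{j(\p)}$ and just below $\ell$, we get
\[
j(\p)=\Li(e^{\ell})\bigl(1+O(\varphi(\ell/2))\bigr).
\]
The derivative of $\log\Li(e^t)$ tends to $1$. For large $m_0$, we conclude first that $|\ell-T|\leq1$, and then that $\ell-T=O(\varphi(cm)+e^{-cm})$. Together with~\eqref{E: drift} for $\q=\p$, this proves~\eqref{E: displacement}.

The series $\sum_m\varphi(cm)/m$ converges. So we can take $m_0$ so large that
\[
e^{-m_0}+\sum_{m_0<n\leq m}\Bigl(\max_\p|e_{n,\p}|+e^{-n}\Bigr)\leq\frac\eps2
\]
at every stage $m$. Then~\eqref{E: stage} is admissible for every $t_m\in[-e^{-m},e^{-m}]$.

\medskip\noindent\emph{Step 5: normalization.}
Let $F(t)$ be the value of $K(1)$ for the weight~\eqref{E: stage} with $t_m=t$. It is continuous in $t$, by Lemma~\ref{L: cluster}. The new runs affect only the $K_j$ with $j\geq Rm$. So, with $K_j$ referring to $\w_{m-1}$, the same lemma gives
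\[
F(t)=\sum_{j\geq1}K_j(1)e^{-jt}+O(e^{-c_0Rm/2}).
\]
The error is $O(e^{-2m})$ by~\eqref{E: A}, and the sum equals $1$ at $t=0$. By~\eqref{E: tuning}, $F(-e^{-m})>1>F(e^{-m})$ if $m_0$ is large. We choose $t_m$ between these two points with $F(t_m)=1$. This completes the induction.

\medskip\noindent\emph{Step 6: the limit.}
For $m>m_0$, the function $\w_m-\w_{m-1}$ depends on the first $Rm$ letters only, and it is $O(\varphi(cm)/m+e^{-cm})$. Hence $\w_m$ converges uniformly to a weight $\w\geq c_0/2$, and $\w(\p)=\ell_{j(\p)}$ for every $\p$. For $n\geq Rm_0$,
\[
\var_n\w\leq\var_n\w_0+2\sum_{m>n/R}\|\w_m-\w_{m-1}\|_\infty.
\]
Since $\var_n\w_0=O(2^{-n})$, this gives~\eqref{E: modulus}.
\end{proof}

\subsection{Axiom A Flows}

The passage to smooth flows uses standard constructions. The point is that a horseshoe of high dimension can contract slowly, so that a H\"older weight becomes differentiable on it.

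\begin{corollary}\label{C: smooth}
If $(\ell_j)$ satisfies~\eqref{E: power}, then for every integer $r\geq1$ there is a $C^r$ Axiom~A flow on a closed manifold whose closed orbits have exactly the periods $\ell_j$, with their multiplicities.
\end{corollary}

\begin{proof}
Let $\w$ be given by Theorem~\ref{T: converse}. Choose $d$ so large that $\lambda=9^{-1/d}$ satisfies $\var_n\w=O(\lambda^{(r+1)n})$. Identify $\mathcal A$ with $\{0,1,2,3\}$. Let $P$ be the cyclic permutation of the coordinates of $\mathbb R^d$, let $\mathbf e$ be the first basis vector, and put
\[
\pi(a)=\sum_{n\geq0}a_n\lambda^nP^n\mathbf e,\qquad\mathcal K=\pi(\Omega),\qquad g_i(z)=i\mathbf e+\lambda Pz.
\]
If $a$ and $a'$ first differ at position $n$, then one coordinate of $\pi(a)-\pi(a')$ has absolute value at least $\lambda^n(1-3\sum_{j\geq1}9^{-j})=5\lambda^n/8$. So $\pi$ is injective, and $f=\w\circ\pi^{-1}$ satisfies $|f(z)-f(z')|\leq C|z-z'|^{r+1}$ on $\mathcal K$. By Whitney's extension theorem~\cite{Wh}, with all derivatives prescribed to vanish on $\mathcal K$, the function $f$ has a $C^r$ extension to $\mathbb R^d$.

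For $z$ near $g_i(\mathcal K)$ and $z'$ near $\mathcal K$, let $G(z,z')=(g_i^{-1}z,g_iz')$. This is a diffeomorphism between neighborhoods of the hyperbolic set $\mathcal K\times\mathcal K$, on which it is conjugate to the two-sided full shift. Its suspension with constant time $1$ is a smooth vector field $X$ on an open manifold of dimension $2d+1$, with a compact hyperbolic set $\Lambda$. Near $\Lambda$, the function
\[
V(z,z',t)=\lambda^t\dist(z',\mathcal K)-\lambda^{-t}\dist(z,\mathcal K)\qquad(0\leq t\leq1)
\]
is well defined and continuous, and $XV$ is continuous and negative off $\Lambda$. By~\cite{Wl}, we may smooth $V$ off $\Lambda$ while keeping $XV<0$ there.

Take a small compact neighborhood $N$ of $\Lambda$ with smooth boundary, and let $M$ be its double. Extend $V$ to $M$, with nondegenerate critical points outside $N$. Let $\widetilde X=\chi X-(1-\chi)\nabla V$, where $0\leq\chi\leq1$ is smooth, supported in the interior of $N$, and equal to $1$ near $\Lambda$. Then $V$ strictly decreases along the flow of $\widetilde X$, except on $\Lambda$ and at finitely many hyperbolic equilibria. So this flow satisfies Axiom~A, and all its closed orbits lie in $\Lambda$.

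Finally, let $0<c<\min\w$, and let $\xi\geq0$ be smooth, supported in $(0,1)$, with integral $1$. Extend $\alpha=c+(f(z)-c)\xi(t)$ from a neighborhood of $\Lambda$ to a positive $C^r$ function on $M$. The flow of $\widetilde X/\alpha$ is again Axiom~A, and its closed orbit with code $\p$ has period $\w(\p)$.
\end{proof}

\section{The Riemann Zeta Function and Other Examples}

\subsection{The Prime Numbers}

We use the following theorem of Pollicott~\cite{Po}; see also~\cite{Ha} and~\cite[Chapter~10]{PP90}. For a suspension of a transitive subshift of finite type with a H\"older weight, or for a $C^1$ Axiom~A flow on a basic set, the zeta function has a meromorphic extension \emph{without zeros} to $\Re s>D-\eta$, where $D$ is the entropy and $\eta>0$.

\begin{theorem}\label{T: Riemann}
There is a weight $\w$ on $\Omega$ with $\var_n\w=O(e^{-c\sqrt n})$, for some $c>0$, such that $\zeta_\w(s)=\zeta(s)$. Moreover, the following are equivalent.
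\begin{enumerate}
\item[(a)] For some $\theta<1$, the function $\zeta(s)$ has no zeros with $\Re s>\theta$.
\item[(b)] There is a H\"older weight $\w$ on $\Omega$ with $\zeta_\w(s)=\zeta(s)$.
\item[(c)] For every finite $r\geq1$, there is a $C^r$ Axiom~A flow on a closed manifold with one closed orbit of period $\log p$ for each prime $p$, and no other closed orbits.
\item[(d)] The function $\zeta(s)$ is the zeta function of some $C^1$ Axiom~A flow on a closed manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell_j$ be the logarithm of the $j$th prime. By the Prime Number Theorem with error term~\cite[Theorem~23]{In}, condition~\eqref{E: target} holds with $D=1$ and $\varphi(T)=e^{-c\sqrt T}$. Theorem~\ref{T: converse} and the Euler product give the first assertion.

If (a) holds, then the number of primes up to $x$ is $\Li(x)+O(x^\theta\log x)$; see~\cite[Theorem~30]{In}. So~\eqref{E: power} holds, and (b) and (c) follow from Theorem~\ref{T: converse} and Corollary~\ref{C: smooth}. Clearly (c) implies (d). Under (b) or (d), $\zeta(s)$ is a finite product of zeta functions of the kind in Pollicott's theorem, each of entropy at most $1$. This gives (a).
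\end{proof}

\begin{remark}
The Riemann Hypothesis implies (a). We understand that a proof of (a) has been announced in the collection~\cite{OA}. We have not checked that announcement, and nothing in this paper depends on it.
\end{remark}

\begin{remark}
If $X$ generates the flow in (c), with $r\geq2$, consider the Hamiltonian $H(x,\xi)=\xi(X(x))$ on the cotangent bundle. By hyperbolicity, each closed orbit of $X$ has exactly one periodic lift to each level $H=E\neq0$. The periods on each such level are thus the numbers $\log p$, as proposed in~\cite{BK}. The instability exponents and phases proposed there are not reproduced.
\end{remark}

\subsection{Prescribed Complex Dimensions}

A self-similar flow has infinitely many complex dimensions with positive real part~\cite{LvF}. For convex co-compact hyperbolic surfaces, Jakobson and Naud~\cite{JN} conjectured that $\Re s=D/2$ acts as a critical line. No such phenomenon is forced by hyperbolicity alone. (For Beurling primes, with no flow involved, zeros and poles were prescribed in~\cite{BDR}.)

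\begin{theorem}\label{T: dimensions}
Let $\mathcal D$ consist of $D>0$ and finitely many points of the strip $0<\Re s<D$, and let it be closed under conjugation. Let $n_\omega=n_{\overline\omega}$ be nonzero integers, for $\omega\in\mathcal D$, with $n_D=1$. Then there is a H\"older weight whose complex dimensions in $\Re s>0$ are exactly the points $\omega\in\mathcal D$, with residues $n_\omega$, and
\[
\psi_\w(x)=\sum_{\omega\in\mathcal D}n_\omega\frac{x^\omega}{\omega}+O(\log x\log\log x).
\]
For every finite $r$, the same periods occur for a $C^r$ Axiom~A flow.
\end{theorem}

\begin{proof}
With $\mu$ the M\"obius function, put
\[
H(T)=\sum_\omega n_\omega\int_0^T\frac{e^{\omega t}-1}{t}\,dt,\qquad G(T)=\sum_{k\geq1}\frac{\mu(k)}{k}H(T/k).
\]
The series converges because $H(T)=O(T)$ near $0$. For some $\eta>0$, we have $G'(T)=e^{DT}/T+O(e^{(D-\eta)T})$ as $T\to\infty$. So $G$ is eventually increasing, and there is a sequence of positive numbers $\ell_j$ with counting function $Q(T)=G(T)+O(\min\{1,T\})$. It satisfies~\eqref{E: power}, so Theorem~\ref{T: converse} and Corollary~\ref{C: smooth} apply. By M\"obius inversion,
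\[
\Pi(T):=\sum_{k\geq1}\frac1kQ(T/k)=H(T)+O(\log(2+T)).
\]
Hence $\log\zeta_\w(s)=\int e^{-sT}d\Pi(T)$ differs from $\sum_\omega n_\omega\log(s/(s-\omega))$ by a function holomorphic for $\Re s>0$. The estimate of $\psi_\w(x)=\int_0^{\log x}T\,d\Pi(T)$ follows by partial integration.
\end{proof}

For $\mathcal D=\{D\}$, we obtain $\psi_\w(x)=x^D/D+O(\log x\log\log x)$.

\subsection{Conclusion}

The analogy between closed orbits and primes can be made an identity, and a zero free half-plane for $\zeta(s)$ is exactly what is needed to make the flow H\"older, or $C^r$. Since the flow is built from the primes, this does not by itself locate any zeros.

Our construction does not give an Anosov flow. Nor does it give a $C^\infty$ flow, because the dimension of the manifold grows with $r$. We have also made no attempt to optimize the H\"older exponent. It would be interesting to know whether the best exponent determines the supremum of the real parts of the zeros of $\zeta(s)$.

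\begin{thebibliography}{KOR}

\bibitem[BK]{BK} M.~V.~Berry and J.~P.~Keating, \emph{The Riemann zeros and eigenvalue asymptotics}, SIAM Review \textbf{41} (1999), 236--266.

\bibitem[BH]{BH} M.~Boyle and D.~Handelman, \emph{The spectra of nonnegative matrices via symbolic dynamics}, Ann. of Math. \textbf{133} (1991), 249--316.

\bibitem[BDR]{BDR} F.~Broucke, G.~Debruyne and Sz.~R\'ev\'esz, \emph{Some examples of well-behaved Beurling number systems}, Trans. Amer. Math. Soc. \textbf{378} (2025).

\bibitem[De1]{De1} C.~Deninger, \emph{Some analogies between number theory and dynamical systems on foliated spaces}, Doc. Math., Extra Vol. ICM I (1998), 163--186.

\bibitem[De2]{De2} C.~Deninger, \emph{Dynamical systems for arithmetic schemes}, arXiv:1807.06400.

\bibitem[Do]{Do} D.~Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. \textbf{147} (1998), 357--390.

\bibitem[FW]{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

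\bibitem[Ga]{Ga} G.~Gallavotti, \emph{Funzioni zeta ed insiemi basilari}, Atti Accad. Naz. Lincei Rend. \textbf{61} (1976), 309--317.

\bibitem[Ha]{Ha} N.~T.~A.~Haydn, \emph{Meromorphic extension of the zeta function for Axiom A flows}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 347--360.

\bibitem[In]{In} A.~E.~Ingham, \emph{The Distribution of Prime Numbers}, Cambridge Univ. Press, 1932.

\bibitem[JN]{JN} D.~Jakobson and F.~Naud, \emph{On the critical line of convex co-compact hyperbolic surfaces}, Geom. Funct. Anal. \textbf{22} (2012), 352--368.

\bibitem[Je]{Je} M.~J\'ez\'equel, \emph{Local and global trace formulae for smooth hyperbolic diffeomorphisms}, J. Spectr. Theory \textbf{10} (2020), 185--249.

\bibitem[KOR]{KOR} K.~H.~Kim, N.~S.~Ormes and F.~W.~Roush, \emph{The spectra of nonnegative integer matrices via formal power series}, J. Amer. Math. Soc. \textbf{13} (2000), 773--806.

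\bibitem[LvF]{LvF} M.~L.~Lapidus and M.~van Frankenhuysen, \emph{A prime orbit theorem for self-similar flows and Diophantine approximation}, Contemp. Math. \textbf{290} (2001), 113--138.

\bibitem[OA]{OA} OpenAI, collection of mathematical preprints, 2026, \texttt{github.com/openai/math}.

\bibitem[PP1]{PP83} W.~Parry and M.~Pollicott, \emph{An analogue of the prime number theorem for closed orbits of Axiom A flows}, Ann. of Math. \textbf{118} (1983), 573--591.

\bibitem[PP2]{PP90} W.~Parry and M.~Pollicott, \emph{Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics}, Ast\'erisque \textbf{187--188} (1990).

\bibitem[Po]{Po} M.~Pollicott, \emph{Meromorphic extensions of generalised zeta functions}, Invent. Math. \textbf{85} (1986), 147--164.

\bibitem[PS]{PS} M.~Pollicott and R.~Sharp, \emph{Exponential error terms for growth functions on negatively curved surfaces}, Amer. J. Math. \textbf{120} (1998), 1019--1042.

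\bibitem[PW]{PW} M.~Pollicott and H.~Weiss, \emph{Free energy as a dynamical invariant (or can you hear the shape of a potential?)}, Comm. Math. Phys. \textbf{240} (2003), 457--482.

\bibitem[Ts]{Ts} M.~Tsujii, \emph{The error term of the prime orbit theorem for expanding semiflows}, arXiv:1502.00422.

\bibitem[Wh]{Wh} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem[Wil]{Wl} F.~W.~Wilson, \emph{Smoothing derivatives of functions and applications}, Trans. Amer. Math. Soc. \textbf{139} (1969), 413--428.

\bibitem[Win]{Wi} A.~J.~Windsor, \emph{Smoothness is not an obstruction to realizability}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1037--1041.

\end{thebibliography}

\end{document}
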